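# A direct proof of the runtime bound for the small polynomial path order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avanzini, Eguchi and Moser proved that a constructor rewrite system compatible with the small polynomial path order sPOP\*, with recursion depth $d$, has innermost runtime complexity $O(n^d)$. We give a proof of about one page that uses no earlier result. It reads a recurrence for the derivation height directly off the three clauses of the order, and it covers parameter substitution at the same time. We also give a short proof of the accompanying characterisation of polynomial time.

## 1. Previous work and what is new

Bellantoni and Cook [5] characterised polynomial time by separating normal from safe arguments. Beckmann and Weiermann [4] studied the resulting recursion schemes as rewrite systems. The polynomial path order of Avanzini and Moser [2] turns this separation into a criterion for polynomial runtime, but overestimates the degree. The main theorem of Avanzini, Eguchi and Moser [1, Theorem 2] gives the optimal degree for the smaller order sPOP\*.

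Their proof [1, §§5–7] uses six lemmas and an auxiliary theorem. It has five parts:

1. Complete the system with rules that erase stuck calls, and simulate the original system in the completed one.
2. Identify a set of terms closed under rewriting.
3. Interpret these terms as sequences of terms over a new signature.
4. Define a second path order on sequences, prove that its height function is additive, and bound that function.
5. Embed rewrite steps into the second order.

Numbering and comparisons refer to the arXiv version of [1]. To my knowledge, all previous proofs, including the conference and journal versions, pass through such an order on sequences. So does Eguchi's later adaptation to graph rewriting [7].

**What is new is the proof.** Section 3 needs none of these five parts. It considers the worst cost of a call over *all* normal forms in its safe positions, allowing this cost to be infinite at first. We then never need to know what a subcomputation returns, or whether it gets stuck. The same argument proves the extension to parameter substitution [1, Theorem 22].

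The ingredients are elementary. The idea of bounding cost by the normal arguments alone goes back to [4, 5]. The fact that the costs of nested calls add up under innermost evaluation also underlies dependency tuples [11] and cost–size interpretations [8].

Section 4 is not needed for the main theorem. It proves the characterisation of polynomial time, replacing the long recursion simulation of [1, §8] by two short lemmas.

## 2. Definitions and statement

Let $R$ be a finite term rewrite system over a finite signature. Roots of left-hand sides are *defined symbols*, and the other symbols are *constructors*. A *constructor term* contains only constructors and variables. We assume that $R$ is a *constructor system*: the arguments of every left-hand side are constructor terms.

A rewrite step is *innermost* if the arguments of its redex are normal forms. Let $\mathrm{dh}(t)\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of innermost derivations from $t$. Write $|t|$ for the size of $t$ and $\mathrm{dp}(t)$ for its depth, where variables and constants have depth $0$. For a tuple, put $\|\vec u\|=\sum_i\mathrm{dp}(u_i)$. We use the conventions $\max\emptyset=\sup\emptyset=0$ and $0\cdot\infty=0$.

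The argument positions of each symbol are divided into *normal* and *safe* ones, written $f(\vec u;\vec v)$. Constructors have only safe positions. Each defined symbol is declared *recursive* or *compositional*.

A *precedence* is a preorder on the symbols, with strict part $\succ$ and equivalence $\sim$. Equivalent symbols must be of the same kind (constructor, recursive or compositional), and no symbol is strictly below a constructor. Put $\rho(f)=1$ if $f$ is recursive, and $\rho(f)=0$ otherwise. The *recursion depth* is

$$\mathrm{rd}(f)=\rho(f)+\max_{g\prec f}\mathrm{rd}(g).$$

We use two relations on terms:

- $s\approx t$ if $s=t$, or if their roots are equivalent and their arguments are pairwise $\approx$ after a permutation that preserves normal and safe positions.
- $s\rhd t$ if some argument $s'$ of $s$ satisfies $s'\approx t$ or $s'\rhd t$. If the root of $s$ is defined, $s'$ must be a normal argument.

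**The order.** Let $s=f(\vec p;\vec q)$. Call a term *high* (for $f$) if it contains a defined symbol that is not strictly below $f$. Write $\ge$ for the union of $>$ and $\approx$. Then $s>t$ is defined inductively by three clauses.

**(O1)** Some argument $s'$ of $s$ satisfies $s'\ge t$.

**(O2)** The symbol $f$ is defined, and $t=g(\vec u;\vec t\,)$ with $g\prec f$. Moreover, $s\rhd u_i$ for all $i$, $s>t_j$ for all $j$, and at most one argument of $t$ is high.

**(O3)** The symbol $f$ is recursive, and $t=g(\vec u;\vec t\,)$ with $g\sim f$. After permuting $\vec u$, we have $\vec p\ge\vec u$ componentwise, with $>$ in at least one component. Moreover, one of the following holds:

- **(a)** after permuting $\vec t$, we have $\vec q\ge\vec t$ componentwise;
- **(b)** $s>t_j$ for all $j$, and no $t_j$ is high.

Allowing only (a) gives sPOP\*. Allowing (b) as well gives a relation that also contains the order with parameter substitution. We work with this larger relation.

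(In [1], the comparison in (a) is printed as strict, although the examples there need the weak one. Our definition covers both. In Definition 19 of [1], item 2(b), we read "safe" for the misprinted "normal".)

The system $R$ is *compatible* if $l>r$ for all its rules $l\to r$. Its *degree* is $\max_f\mathrm{rd}(f)$.

> **Theorem 1.** Let $R$ be a compatible constructor system. For every defined symbol $f$ there is a constant $c_f$ such that, for all normal forms $\vec u,\vec v$,
> $$\mathrm{dh}\bigl(f(\vec u;\vec v)\bigr)\le c_f\,(1+\|\vec u\|)^{\mathrm{rd}(f)}.$$

Constructor terms are normal forms, so this includes all *basic terms*, that is, calls whose arguments are constructor terms. In particular, a system of degree $d$ has innermost runtime complexity $O(n^d)$. We do not assume termination, confluence, left-linearity or complete definedness.

## 3. Proof of Theorem 1

For every symbol $f$ and every $n\in\mathbb N$, put

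$$T_f(n)=\sup\bigl\{\mathrm{dh}(g(\vec u;\vec v)) : g\sim f,\ \ \vec u,\vec v\text{ normal forms},\ \ \|\vec u\|<n\bigr\}.$$

Then $T_f(0)=0$, and $T_f$ vanishes identically if $f$ is a constructor.

### Two observations

**(A)** *If $\vec u$ are normal forms with $\|\vec u\|<n$, then for arbitrary terms $\vec t$,*

$$\mathrm{dh}\bigl(g(\vec u;\vec t\,)\bigr)\le T_g(n)+\sum_j\mathrm{dh}(t_j).$$

Until the first root step, an innermost derivation works inside the $t_j$, and so takes at most $\sum_j\mathrm{dh}(t_j)$ steps. If a root step occurs, all arguments are normal forms at that moment. At most $T_g(n)$ steps then remain, including that root step.

**(B)** *If $p$ is a constructor term, and $p\ge t$ or $p\rhd t$, then $t$ is a constructor term and $\mathrm{dp}(t\sigma)\le\mathrm{dp}(p\sigma)$ for every substitution $\sigma$. The inequality is strict if $p>t$.*

Only (O1) applies when the left side is a constructor term. Hence $t$ is equivalent to a subterm of $p$, and to a proper subterm if $p>t$. Equivalence here only permutes arguments and renames constructors, so it preserves the depth of every instance.

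### The recurrence

Let $a\ge1$ bound the number of normal positions of every symbol, and let $b$ bound the size of every right-hand side. We show that, for defined $f$ and $n\ge1$,

$$\boxed{\,T_f(n)\le 1+b\max_{g\prec f}T_g(an)+\rho(f)\,T_f(n-1).\,}\tag{1}$$

Put $L=\max_{g\prec f}T_g(an)$ and $H=\rho(f)\,T_f(n-1)$.

Consider a nonempty derivation from a term counted by $T_f(n)$. Both sides of (1) depend only on the equivalence class of $f$, so we may assume that the root is $f$. The arguments are normal forms, so the first step is a root step $l\sigma\to r\sigma$. Here $l=f(\vec p;\vec q)$ and $\|\vec p\sigma\|<n$, and $\sigma$ maps variables to normal forms. Consequently $\sigma$ maps every constructor term to a normal form.

Let $\chi(t)=1$ if $t$ is high, and $\chi(t)=0$ otherwise. We claim that

$$l>t\quad\Longrightarrow\quad \mathrm{dh}(t\sigma)\le |t|\,L+\chi(t)\,H.\tag{2}$$

Taking $t=r$ gives (1). We prove (2) by induction on $t$, with one case for each clause.

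**(O1).** By (B), $t$ is a constructor term. Hence $\mathrm{dh}(t\sigma)=0$.

**(O2).** Here $t=g(\vec u;\vec t\,)$ with $g\prec f$. By (B), each $u_i\sigma$ is a normal form that is no deeper than some $p_k\sigma$. Thus $\|\vec u\sigma\|<an$. By (A) and the induction hypothesis,

$$\mathrm{dh}(t\sigma)\le L+\sum_j\bigl(|t_j|\,L+\chi(t_j)\,H\bigr)\le |t|\,L+\chi(t)\,H.$$

The last inequality holds because at most one $t_j$ is high, and if one is, so is $t$.

**(O3).** Here $t=g(\vec u;\vec t\,)$ with $g\sim f$, and $f$ is recursive. So $t$ is high and $H=T_g(n-1)$. By (B), the terms $\vec u\sigma$ are normal forms with $\|\vec u\sigma\|<\|\vec p\sigma\|\le n-1$. Alternative (a) implies (b), by (O1) and (B). Hence $l>t_j$ and $\chi(t_j)=0$ for all $j$. By (A) and the induction hypothesis,

$$\mathrm{dh}(t\sigma)\le H+\sum_j|t_j|\,L\le |t|\,L+\chi(t)\,H.$$

This proves (2), and therefore (1).

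### Solving the recurrence

We show by induction along the precedence that $T_f(n)\le c_f\,n^{\mathrm{rd}(f)}$ for all $n\ge1$. For constructors, take $c_f=0$. For defined $f$, put

$$e=\max_{g\prec f}\mathrm{rd}(g),\qquad c_f=1+b\,a^e\max_{g\prec f}c_g.$$

By (1) and the induction hypothesis,

$$T_f(n)\le c_f\,n^e+\rho(f)\,T_f(n-1).$$

If $f$ is compositional, then $\mathrm{rd}(f)=e$ and we are done. If $f$ is recursive, then $\mathrm{rd}(f)=e+1$, and summing from $T_f(0)=0$ gives $T_f(n)\le c_f\,n^{e+1}$. Taking $n=1+\|\vec u\|$ proves Theorem 1. ∎

**The degree is optimal.** We recall the example from [1]. For $0\le i<d$, take the rules

$$f_0(x;)\to0,\qquad f_{i+1}(x;)\to g_{i+1}(x,x;),$$

$$g_{i+1}(\mathsf s(;x),y;)\to\mathsf c\bigl(;f_i(y;),\,g_{i+1}(x,y;)\bigr).$$

Order the defined symbols by $f_d\succ g_d\succ f_{d-1}\succ\dots\succ f_0$, above the constructors, and declare only the $g_i$ recursive. The system is compatible with sPOP\* and has degree $d$. On input $\mathsf s^n(0)$, the symbol $f_{i+1}$ makes $n$ calls to $f_i$ on the same input. Hence $f_d$ takes at least $n^d$ steps.

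## 4. The characterisation of polynomial time

Represent binary words with the constructors $\varepsilon,S_0,S_1$, with the first letter outermost. The opposite convention gives the same theorem, since reversal is computable in polynomial time. A confluent system *computes* a word function $F$ if some fixed symbol, applied to any words $\vec x$, has normal form $F(\vec x)$.

The class $\mathcal B_{\rm wsc}$ of [1] has the following initial functions: the constant functions with value $\varepsilon$, the projections, the successors $S_i(;y)$, and $P$ and $C$, given by

$$P(;\varepsilon)=\varepsilon,\qquad P(;S_i(;y))=y,$$

$$C(;\varepsilon,y,z_0,z_1)=y,\qquad C(;S_i(;w),y,z_0,z_1)=z_i.$$

It is generated from these by *weak safe composition*,

$$f(\vec x;\vec y)=h\bigl(x_{i_1},\dots,x_{i_k};\vec g(\vec x;\vec y)\bigr),$$

and by *safe recursion*,

$$f(\varepsilon,\vec x;\vec y)=g(\vec x;\vec y),\qquad f(S_i(;z),\vec x;\vec y)=h_i\bigl(z,\vec x;\vec y,f(z,\vec x;\vec y)\bigr).$$

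> **Theorem 2** ([1], building on [9]). For a function $F$ on binary words, the following are equivalent.
>
> 1. $F$ is computable in polynomial time.
> 2. $F(\vec x;)$ belongs to $\mathcal B_{\rm wsc}$.
> 3. $F$ is computed by a confluent constructor system compatible with sPOP\*.
>
> The equivalence also holds if parameter substitution is allowed in 3. A definition in $\mathcal B_{\rm wsc}$ whose recursions are nested to depth $d$ yields a system of degree $d$.

### Proof of 2 ⇒ 3

Read the defining equations from left to right. They form an orthogonal, hence confluent, constructor system that computes $F$. Take the precedence generated by placing each defined symbol above the constructors and above the symbols from which it is defined. Declare recursive exactly the symbols introduced by safe recursion. Then $\mathrm{rd}$ is the nesting depth of recursion.

The rules for the initial functions are oriented by (O1) or (O2). Composition rules and the base cases of recursions are oriented by (O2), with (O1) for the safe variables. In a recursion step, (O3a) handles the recursive call, and (O2) then handles the whole right-hand side.

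### Proof of 3 ⇒ 1

We evaluate innermost with sharing, as in [3, 6]. Store normal forms in a directed acyclic graph with one node for each distinct term. Evaluate right-hand sides bottom-up, treating variables as pointers into the graph.

At a symbol whose arguments have been evaluated, test whether a rule matches. If one does, evaluate its right-hand side. Otherwise, find or create the node for this normal form.

Each such visit creates at most one node and takes time polynomial in the size of the graph. Repeated variables in a left-hand side are checked by pointer equality. Each rewrite step causes at most $b$ visits, and Theorem 1 bounds the number of steps by a polynomial. The result is a word, so it is a path in the graph and can be printed in polynomial time. This argument also covers parameter substitution.

### Proof of 1 ⇒ 2

We simulate a clocked machine, in the manner of Leivant [10]. The first lemma extends the polynomial iteration of Handley and Wainer [9] (see [1, Lemma 14]) to certain maps on pairs.

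Throughout, $\vec x$ are the normal arguments. A *clock* is a polynomial in the word lengths $|x_j|$ with coefficients in $\mathbb N$. Call a map *triangular* if it has the form

$$\Phi(w,y)=\bigl(\alpha(\vec x;w),\ \beta(\vec x;w,y)\bigr),\qquad \alpha,\beta\in\mathcal B_{\rm wsc}.$$

**Lemma 3.** *If $\Phi$ is triangular and $N$ is a clock, then the iterate $\Phi^N$ is triangular.*

*Proof.* The identity is triangular. By weak safe composition, so is the composite of two triangular maps. The components of $\Phi^{|z|}$ are given by two successive safe recursions:

$$\begin{aligned}
A(\varepsilon,\vec x;w)&=w,& A(S_i(;z),\vec x;w)&=\alpha\bigl(\vec x;A(z,\vec x;w)\bigr),\\
B(\varepsilon,\vec x;w,y)&=y,& B(S_i(;z),\vec x;w,y)&=\beta\bigl(\vec x;A(z,\vec x;w),B(z,\vec x;w,y)\bigr).
\end{aligned}$$

Substituting $x_j$ for $z$ shows that $\Phi^{|x_j|}$ is triangular. The lemma follows by induction on the polynomial, since $\Phi^{M+N}=\Phi^M\circ\Phi^N$ and $\Phi^{|x_j|N}=(\Phi^N)^{|x_j|}$. ∎

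Fix a *stride* $s\ge1$ and a *window length* $k\ge1$. For a word $w$, obtain $w_j$ by deleting the first $js$ letters and keeping the next $k$, or as many as remain.

**Lemma 4.** *For every finite table $\psi:\{0,1\}^{\le k}\to\{0,1\}^*$ and every clock $N$, the* sweep

$$(\vec x;w,y)\longmapsto\psi(w_0)\,\psi(w_1)\cdots\psi(w_{N-1})\,y$$

*belongs to $\mathcal B_{\rm wsc}$.*

*Proof.* Write $z^{\rm rev}$ for the reversal of $z$. The map

$$(w,y)\longmapsto\bigl(P^s(;w),\ \psi(w_0)^{\rm rev}\,y\bigr)$$

is triangular, because it is a finite case distinction built from $C,P,S_0,S_1$. Its $N$th iterate, applied to $(w,\varepsilon)$, has second component $z=(\psi(w_0)\cdots\psi(w_{N-1}))^{\rm rev}$.

In the special case $s=k=1$ and $\psi=\mathrm{id}$, the displayed map moves one letter, if there is one, from the front of the first component to the front of the second. Let $M$ bound the lengths of the entries of the original table. Iterating this special map $MN$ times from $(z,y)$ gives second component $z^{\rm rev}y$, as required. Lemma 3 provides both iterations. ∎

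Now let $F$ be computed in polynomial time by a deterministic Turing machine with a single one-way infinite tape. We may assume that:

- it starts on the left marker of $\vdash x_1\#\cdots\#x_m$ and never moves off the tape;
- when it halts, the bits on the tape spell $F(\vec x)$;
- halting configurations repeat forever.

Choose a clock $N$ that bounds both the running time and the number of cells used, including the input.

Record the state in the scanned cell. The next content of each cell is then a function of that cell and its two neighbours, with a blank imagined to the left of the marker. Code cell contents by blocks of $s$ bits, and read missing blocks on the right as blanks. The following operations belong to $\mathcal B_{\rm wsc}$ by Lemma 4.

- **Encoding the input.** Sweep each $x_j$ with stride and window length $1$, sending each bit to its block and $\varepsilon$ to $\varepsilon$. Concatenate the results through the argument $y$, and insert the fixed marker blocks using successors.
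- **One machine step.** Prefix a blank block. Then sweep with stride $s$ and window length $3s$, returning the next content of the middle cell.
- **Decoding the output.** Sweep with stride and window length $s$. Return the bit in the cell if it holds one, and $\varepsilon$ otherwise.

The machine step takes the configuration as a safe argument. So Lemma 3, with $\beta(\vec x;w,y)=y$, iterates it $N$ times. Weak safe composition of the encoding, this iterate and the decoding gives $F(\vec x;)$. This proves Theorem 2. ∎
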